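\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\nul}{\varnothing}

\title{The bound $R(3,3,3,3)\le60$:\\ excluding perfect balance by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tatarevic's proof of $R(3,3,3,3)\le60$ rests on three computer-assisted
propositions. We prove the third, the exclusion of perfect balance, by hand,
using the Clebsch graph and a count of four-cycles. The simplification is
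partial: our proof of the bound still quotes the other two propositions.
\end{abstract}

\section{Introduction}\label{sec:intro}
An edge coloring of a complete graph is \emph{good} if no triangle is
monochromatic, and $R(3,3,3,3)$ is the smallest $n$ for which $K_n$ has no good
coloring with four colors. Chung~\cite{Chung} gave the lower bound 51. The upper
bound 62 is due to Kramer~\cite{Kramer} and to Fettes, Kramer and
Radziszowski~\cite{FKR}. Tatarevic recently lowered it to 60.

\begin{theorem}[Tatarevic~\cite{Tatarevic}]\label{thm:main}
The graph $K_{60}$ has no good four-coloring. Hence $R(3,3,3,3)\le60$.
\end{theorem}

His proof has two stages. In the first, 296,074 SAT formulas and a double count
force a coloring to be what he calls perfectly balanced. In the second, he
excludes such colorings by three structural lemmas, a machine enumeration of
template embeddings, and seven further formulas with their own encoding. We
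replace the whole second stage by a short connectivity argument and the
following theorem.

\begin{theorem}\label{thm:two}
In a good four-coloring of $K_{60}$, at most one color has maximum degree at
most $14$.
\end{theorem}

Our proof of Theorem~\ref{thm:two} uses no computation and no result
of~\cite{Tatarevic}. However, \emph{we do not obtain an independent proof of
Theorem~\ref{thm:main}}. We could not replace the two SAT results of the first
stage, which account for nearly all the machine time, and we quote them as
Theorem~\ref{thm:input}. Section~\ref{sec:verification} shows that 165,764 of
their formulas suffice.

\subsection{Proof roadmap}\label{sec:roadmap}
The quoted results imply that the property of having degree at least 15 in a
color passes along the edges of that color. Each color graph is connected, so
two colors have degree at most 14 everywhere. This reduces
Theorem~\ref{thm:main} to Theorem~\ref{thm:two} (Section~\ref{sec:tickets}).

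Suppose these two colors are 2 and 3. Then every neighborhood in color 0 or 1
carries a Clebsch graph, with at most one vertex removed. In
Section~\ref{sec:attaching}, we compare overlapping neighborhoods and show that
an edge lies in at most 15 triangles colored from $\{0,1\}$. On average this is
nearly sharp, so the ends of an edge of color 0 or 1 also have a nearly
determined number of common neighbors in colors 2 and 3. In
Section~\ref{sec:balance}, we find that this number is too small, by counting
closed walks with colors $2,2,3,3$ in two ways.

Tickets, supports and the double count come from~\cite{Tatarevic}. Attaching
sets, and the idea of restricting them by looking inside a third neighborhood,
come from~\cite{Kramer,FKR}. The triangle count is Goodman's~\cite{Goodman}, and
the count of closed walks is a standard trace identity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colorings and degrees}
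Fix a good coloring of $K_{60}$ with colors $0,1,2,3$. We write $N_i(v)$ for the
set of vertices joined to $v$ in color $i$, and $d_i(v)$ for its size. Since
$R(3,3)=6$ and $R(3,3,3)=17$~\cite{GreenwoodGleason}, a vertex set whose edges
avoid two colors has at most 5 elements, and one whose edges avoid one color has
at most 16. The edges inside $N_i(v)$ avoid color $i$, and the four degrees sum
to 59, so $11\le d_i(v)\le16$. Color $i$ is \emph{critical} at $v$ if
$d_i(v)\ge15$. As $16+3\cdot14<59<4\cdot15$, every vertex has two or three
critical colors.

\begin{theorem}[Kalbfleisch and Stanton~\cite{KS}, Heinrich~\cite{Heinrich}]
\label{thm:classical}
In a good three-coloring of $K_{16}$, each color forms a copy of the $5$-regular
Clebsch graph. Every good three-coloring of $K_{15}$ extends to one of $K_{16}$.
\end{theorem}

Whenever $d_i(v)=15$, we fix such an extension of the coloring on $N_i(v)$. The
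added \emph{missing vertex} is formal and does not belong to $K_{60}$.

\subsection{The Clebsch graph}\label{sec:clebsch}
The Clebsch graph has 16 vertices and no triangle, and any two nonadjacent
vertices have exactly two common neighbors. We choose \emph{coordinates} by
calling any vertex $\nul$ and its neighbors $1,\dots,5$, in any order. The other
ten vertices are then the \emph{pairs} $ij$, where $ij$ is adjacent to $i$, to
$j$ and to the three pairs disjoint from it. A \emph{block} is the set of five
neighbors of a vertex, its \emph{center}.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] An independent set has at most five vertices, and if it has five, it
is a block.
\item[(b)] A vertex outside a block has two or five neighbors in it, and
distinct outside vertices have distinct sets of neighbors in it.
\item[(c)] Two blocks share $0$, $2$ or $5$ vertices.
\end{enumerate}
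\end{lemma}
\begin{proof}
For (a), take $\nul$ in the set. The other members are pairs that meet one
another, and four such pairs must be the four that contain some $i$. For (b) and
(c), take one block to be $\{1,\dots,5\}$ and read off the adjacencies.
\end{proof}

Given two nonadjacent vertices, the other vertices adjacent to neither form the
\emph{hexagon} with these two \emph{poles}. If the poles are $\nul$ and $12$,
the hexagon is
\begin{equation}\label{eq:hexagon}
H=\{13,14,15\}\cup\{23,24,25\}.
\end{equation}
It induces a six-cycle, and we call the two displayed triples its \emph{sides}.
The following facts are immediate in coordinates.
\begin{enumerate}
\item[(H1)] The poles are the only vertices with no neighbor in $H$.
\item[(H2)] The common neighbors of the poles are $1$ and $2$. For $i=1,2$, the
neighbors of $i$ in $H$ form the side $\{i3,i4,i5\}$. The only vertices outside
this side with no neighbor in it are the poles and $3-i$.
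\item[(H3)] Deleting $H$ and one pole leaves a bipartite graph. One class is the
block centered at the other pole.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
Let $W$ be a set of at least six vertices, each with $0$ or $2$ neighbors in
$W$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $W$ induces a five-cycle and an isolated vertex, and every vertex
outside $W$ has a neighbor in $W$.
\item[(b)] $W$ consists of a hexagon and zero, one or two of its poles.
\end{enumerate}
In particular, every induced six-cycle is a hexagon.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:blocks}(a), $W$ contains an edge. Choose coordinates so that
it joins $\nul$ and $1$, the second neighbor of $\nul$ in $W$ is $2$, and that
of $1$ is $12$ or $13$. The remaining vertices of $W$ are adjacent to neither
$\nul$ nor $1$, so they are pairs inside $\{2,3,4,5\}$. Each such pair is
adjacent to $2$ or $12$, so $12\in W$ would give $|W|=4$. Thus $13\in W$.

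Each of $2$ and $13$ needs exactly one more neighbor. The pairs $24$ and $25$
are adjacent to both, $23$ only to $2$, $45$ only to $13$, and $34$ and $35$ to
neither. If $24\in W$, then $W$ omits $25,23,45$ and the neighbor $35$ of $24$.
Hence $W=\{\nul,1,2,13,24,34\}$, which satisfies (a). The case $25\in W$ is
symmetric. Otherwise, $W$ contains $\{\nul,1,2,13,23,45\}$, the hexagon with
poles $34$ and $35$, and (b) holds.
\end{proof}

\subsection{Tickets and the reduction}\label{sec:tickets}
Following~\cite{Tatarevic}, a vertex $u$ \emph{sends a ticket} to $v$ if the
color of $uv$ is critical at $u$. The next theorem is our only computational
input.

\begin{theorem}[{Tatarevic~\cite[Propositions 2.4 and 2.8]{Tatarevic}}]
\label{thm:input}
In a good four-coloring of $K_{60}$:
\begin{enumerate}
\item[(a)] a vertex with three critical colors receives fewer tickets than it
sends;
\item[(b)] a vertex with two critical colors receives tickets only along edges
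of these two colors.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Theorems~\ref{thm:two} and~\ref{thm:input}]
By Theorem~\ref{thm:input}, no vertex receives more tickets than it sends. The
totals are equal, so no vertex receives fewer, and all vertices have two
critical colors. By (b), if an edge has color $i$ and $i$ is critical at one
end, then $i$ is critical at the other.

The color-$i$ graph is connected. Indeed, if $u$ and $v$ lay in different
components, then $N_i(u)\cup N_i(v)$ would have at least 22 vertices and no edge
of color $i$. So each color is critical everywhere or nowhere. Two colors are
therefore critical nowhere, contrary to Theorem~\ref{thm:two}.
\end{proof}

\section{Attaching sets}\label{sec:attaching}
In this section and the next, we suppose that Theorem~\ref{thm:two} fails, with
$d_2,d_3\le14$ at every vertex. Then $d_0+d_1\ge31$, so
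\begin{equation}\label{eq:degrees}
(d_0,d_1)\in\{(16,16),(15,16),(16,15)\}\quad\text{at every vertex.}
\end{equation}
An edge is \emph{major} if it has color 0 or 1, and \emph{minor} otherwise. A
triangle is major or minor if all three of its edges are.

\begin{proposition}\label{prop:fifteen}
Every major edge lies in at most $15$ major triangles.
\end{proposition}

\subsection{Two degree rules}
We name the major colors $a$ and $b$, in either order, and reserve numerals for
coordinates. Let $\Gamma_b(u)$ be the color-$a$ graph on $N_b(u)$, together with
the missing vertex if there is one. It is a Clebsch graph. A vertex of $N_b(u)$
is \emph{exposed at $u$} if it is adjacent in $\Gamma_b(u)$ to the missing
vertex. Five vertices of $N_b(u)$ are exposed if $d_b(u)=15$, and none if
$d_b(u)=16$.

\begin{definition}
For an edge $uv$ of color $a$, the \emph{support} at $u$ and the \emph{attaching
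set} are
\[
S(u,v)=N_b(u)\cap N_a(v),\qquad W(u,v)=N_b(u)\cap N_b(v).
\]
\end{definition}
The roles of $a$ and $b$ follow the color of the edge. Thus, for $x\in N_b(u)$,
we have $S(x,u)=N_a(x)\cap N_b(u)$.

\begin{lemma}\label{lem:support}
Let $uv$ have color $a$. The support $S(u,v)$ is independent in $\Gamma_b(u)$.
If $u$ is exposed at $v$, it has four vertices. Otherwise, it is a block of
$\Gamma_b(u)$.
\end{lemma}
\begin{proof}
It lies in $N_a(v)$, so it has no edge of color $a$. It consists of the five
neighbors of $u$ in $\Gamma_a(v)$, less the missing vertex if that is one of
them. Now apply Lemma~\ref{lem:blocks}(a).
\end{proof}

Fix an edge $uv$ of color $a$ and put $W=W(u,v)$. This set is disjoint from both
supports. Let $t(x)$ count the vertices of $W$ joined to $x$ in color $a$.

\begin{lemma}[Degree rules]\label{lem:rules}
\begin{enumerate}
\item[(a)] If $x\in S(u,v)$ is not exposed at $u$, then $t(x)\in\{2,5\}$.
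\item[(b)] If $w\in W$ is exposed at neither $u$ nor $v$, then
$t(w)\in\{0,2,5\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $S(x,u)$ is a block of $\Gamma_a(x)$, and $v$ is a vertex of
$\Gamma_a(x)$ outside it. The neighbors of $v$ in this block form
$N_a(x)\cap W$. In (b), $S(w,u)$ and $S(w,v)$ are blocks of $\Gamma_a(w)$ with
intersection $N_a(w)\cap W$. Both claims follow from Lemma~\ref{lem:blocks}.
\end{proof}

When $S(u,v)$ is a block, we take coordinates in $\Gamma_b(u)$ with
$S(u,v)=\{1,\dots,5\}$. Then $W$ consists of pairs and possibly $\nul$. We
regard its pairs as the edges of a graph $F$ on $\{1,\dots,5\}$. Thus $t(i)$ is
the degree of $i$ in $F$, increased by one if $\nul\in W$.

\subsection{Neighborhoods with 16 vertices}
\begin{lemma}\label{lem:five}
If $d_b(u)=16$ and $|S(u,v)|=5$, then $|W|=5$. In color $a$, the set $W$ is
independent or induces a five-cycle.
\end{lemma}
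\begin{proof}
Lemma~\ref{lem:rules}(a) applies to all of $1,\dots,5$. If $\nul\notin W$, then
$F$ is 2-regular, so it is a five-cycle. Each of its edges is disjoint from two
others, so $W$ induces a five-cycle.

If $\nul\in W$, the degrees in $F$ are 1 or 4, and by parity some $i$ has degree
4. If only one does, $W$ is the block centered at $i$. If two do, then all do,
and $W$ contains all ten pairs, each with $t=3$. At most five of them are
exposed at $v$, contrary to Lemma~\ref{lem:rules}(b).
\end{proof}

\begin{lemma}\label{lem:seven}
If $d_b(u)=d_b(v)=16$, then $|W|\le7$.
\end{lemma}
\begin{proof}
No vertex of $N_b(u)$ or $N_b(v)$ is exposed at $u$ or $v$, respectively, so
both rules apply throughout. Suppose some $w\in W$ has $t(w)=5$, and take
coordinates in $\Gamma_b(u)$ with $w=\nul$. Then $1,\dots,5\in W$, so the
independent set $S(u,v)$ consists of the four pairs containing some $i$. This
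gives $t(i)=1$, contrary to Lemma~\ref{lem:rules}(b).

Hence $t\in\{0,2\}$ on $W$. If $|W|\ge8$, Lemma~\ref{lem:cycles} gives
coordinates with $W=H\cup\{\nul,12\}$. Every vertex outside $W$, other than $1$
and $2$, then has $t=3$. As $|S(u,v)|\ge4$, this contradicts
Lemma~\ref{lem:rules}(a).
\end{proof}

\subsection{Two neighborhoods with 15 vertices}
Suppose $d_b(u)=d_b(v)=15$. By~\eqref{eq:degrees}, $d_a(u)=d_a(v)=16$, so both
supports are blocks.

\begin{lemma}\label{lem:hexagon}
If $|W|\ge6$, the color-$a$ edges inside $W$ form a single six-cycle $H$. In
each of $\Gamma_b(u)$ and $\Gamma_b(v)$, this cycle is a hexagon, the missing
vertex is a pole, and the center of the support is a pole, possibly the same one.
\end{lemma}
\begin{proof}
First suppose the missing vertex of $\Gamma_b(u)$ is not the center $\nul$ of
the support. It is then a pair, say $12$. Every edge of $F$ meets $\{3,4,5\}$,
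and Lemma~\ref{lem:rules}(a) applies to $3$, $4$ and $5$.

If $\nul\in W$, these three have degree 1 or 4 in $F$. Since $F$ has at least
five edges, two of them have degree 4, and then so does the third. So $W$
contains all pairs except $12$, and the six pairs in~\eqref{eq:hexagon} have
$t=3$. None of the six is exposed at $u$, and at most five are exposed at $v$,
contrary to Lemma~\ref{lem:rules}(b). Hence $\nul\notin W$, and $3,4,5$ have
degree 2 in $F$. As $F$ has at least six edges, $W$ is the
hexagon~\eqref{eq:hexagon}, and the missing vertex is a pole. The same argument
applies at $v$.

Now suppose that the missing vertex is the center of the support in both graphs.
Then no vertex of $W$ is exposed at $u$ or $v$. Since $W$ consists of pairs,
$t\le3$ on $W$, and Lemma~\ref{lem:rules}(b) gives $t\in\{0,2\}$. The vertex
$\nul$ lies outside $W$ and has no neighbor in it, so
Lemma~\ref{lem:cycles}(b) holds.

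In every case, the color-$a$ edges in $W$ form an induced six-cycle, which is a
hexagon in both graphs. The center of a support has no neighbor in $W$, so it is
a pole by (H1).
\end{proof}

\begin{lemma}\label{lem:fifteens}
If $d_b(u)=d_b(v)=15$, then $|W|\le5$.
\end{lemma}
\begin{proof}
Otherwise, take $H$ from Lemma~\ref{lem:hexagon}, and choose coordinates in
$\Gamma_b(u)$ so that $H$ is given by~\eqref{eq:hexagon}. Let $p$ be the pole
that is not missing. In $\Gamma_b(v)$, let $1'$ and $2'$ be the common neighbors
of the poles of $H$, where $i'$ is adjacent to the side $\{i3,i4,i5\}$. Both lie
in $S(v,u)$, so they are joined to $u$ in color $a$. Put
$W_i=N_b(i')\cap N_b(u)$. We show that $1'$ and $2'$ violate
Lemma~\ref{lem:blocks}(b) in $\Gamma_a(p)$.

\emph{Step 1: each $W_i$ is a block centered at a pole.} The support $S(u,i')$
is independent and contains $\{i3,i4,i5\}$. By (H2), its other vertices are
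among $p$ and $3-i$, which are adjacent. So it has four vertices and contains
exactly one of these two. Hence $d_a(i')=15$ and $d_b(i')=16$. Also
$|S(i',u)|=5$, as $d_a(u)=16$. By Lemma~\ref{lem:five} for the edge $i'u$, the
set $W_i$ has five vertices and is independent or a five-cycle in $\Gamma_b(u)$.
It avoids $H$, because $i'$ and $H$ both lie in $N_b(v)$. By (H3), it is not a
five-cycle, so it is a block, and by (H1) its center is a pole. That is,
\begin{equation}\label{eq:options}
W_i=\{1,2,3,4,5\}\quad\text{or}\quad W_i=\{1,2,34,35,45\}.
\end{equation}
In both cases, $3-i$ is joined to $i'$ in color $b$. Therefore $p\in S(u,i')$,
and $1',2'\in N_a(p)$.

\emph{Step 2: $W_1=W_2$.} Let $y,y'$ be the common neighbors of $13$ and $23$ in
$\Gamma_b(v)$. No vertex of $H$ is exposed at $v$, so
\[
S(13,v)=\{24,25,1',y,y'\},\qquad S(23,v)=\{14,15,2',y,y'\}
\]
are blocks of $\Gamma_a(13)$ and $\Gamma_a(23)$. The vertex $3$ belongs to both
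of these graphs. It lies outside both blocks, since it is not in $W$. It has no
color-$b$ edge to $H$, since it lies with $H$ in $N_b(u)$. By
Lemma~\ref{lem:blocks}(b), it has exactly two color-$b$ neighbors in
$\{1',y,y'\}$ and exactly two in $\{2',y,y'\}$. So $3\in W_1$ if and only if
$3\in W_2$, and~\eqref{eq:options} gives $W_1=W_2$.

\emph{Step 3.} The poles are nonadjacent, so $p$ is not exposed at $u$, and
$S(p,u)$ is a block of $\Gamma_a(p)$. The vertices $1'$ and $2'$ of
$\Gamma_a(p)$ lie outside this block and have the same neighbors
$W_1\cap S(p,u)$ in it. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fifteen}]
The edge $uv$ lies in $|S(u,v)|+|S(v,u)|+|W|$ major triangles, and each support
has at most five vertices. By Lemma~\ref{lem:fifteens} and symmetry, we may
assume $d_b(u)=16$. If $|S(u,v)|=5$, Lemma~\ref{lem:five} applies. Otherwise
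$d_a(v)=15$, so $d_b(v)=16$. If $|S(v,u)|=5$, Lemma~\ref{lem:five} applies at
$v$. In the remaining case, Lemma~\ref{lem:seven} bounds the sum by $4+4+7$.
\end{proof}

\section{Excluding perfect balance}\label{sec:balance}
Put $\eps(u)=32-d_0(u)-d_1(u)\in\{0,1\}$ and $m=\sum_u\eps(u)$. The vertex $u$
has $32-\eps(u)$ major and $27+\eps(u)$ minor edges. Its minor degrees are 13
and 14 if $\eps(u)=0$, and both are 14 if $\eps(u)=1$. Sums marked ``major'' or
``minor'' run over the \emph{ordered} pairs $(u,v)$ joined by such an edge.
There are $1920-m$ and $1620+m$ of these.

\subsection{Triangles}
A major or minor triangle uses two colors, so it has a unique \emph{apex} at
which its two edges agree. The major triangles with apex $u$ correspond to the
edges of $\Gamma_0(u)$ and $\Gamma_1(u)$ that avoid a missing vertex. There are
$80-5\eps(u)$ of these, and so $4800-5m$ major triangles in all. The triangles
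with both kinds of edges number
\[
\tfrac12\sum_u(32-\eps(u))(27+\eps(u))=25920+2m.
\]
Since $\binom{60}{3}=34220$, the number of minor triangles is
\begin{equation}\label{eq:tau}
\tau=3500+3m.
\end{equation}
Write $15-\lambda_{uv}$ for the number of major triangles on a major edge $uv$.
Proposition~\ref{prop:fifteen} and the count above give
\begin{equation}\label{eq:lambda}
\lambda_{uv}\ge0,\qquad
\sum_{\rm major}\lambda_{uv}=15(1920-m)-6(4800-5m)=15m.
\end{equation}

\subsection{Four-cycles}
Let $A$ and $B$ be the adjacency matrices of colors 2 and 3, and put
\[
Z=A-B,\qquad K=(A+B)^2,\qquad L=Z^2,\qquad Q=\sum_{\rm major}K_{uv}L_{uv}.
\]

\begin{lemma}\label{lem:lower}
$Q\ge78720+80m$.
\end{lemma}
\begin{proof}
Put $\gamma_{uv}=(AB)_{uv}=|N_2(u)\cap N_3(v)|$. The identity
$\operatorname{tr}(A^2B^2)=\operatorname{tr}(AB\,BA)$ reads
\[
\sum_{u,v}(A^2)_{uv}(B^2)_{uv}=\sum_{u,v}\gamma_{uv}^2 .
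\]
On the diagonal, the left term is $d_2(u)d_3(u)$ and the right term is zero. On
a minor edge, the left term is zero, as the coloring is good. On a major edge,
\begin{align*}
(A^2)_{uv}(B^2)_{uv}-\tfrac12(\gamma_{uv}^2+\gamma_{vu}^2)
&\le\tfrac14\bigl((A^2)_{uv}+(B^2)_{uv}\bigr)^2
   -\tfrac14(\gamma_{uv}+\gamma_{vu})^2\\
&=\tfrac14K_{uv}L_{uv}.
\end{align*}
Consequently,
\[
\tfrac14Q\ge\sum_{\rm minor}\gamma_{uv}^2-\sum_ud_2(u)d_3(u).
\]
The last sum is $182(60-m)+196m=10920+14m$. Each minor triangle contains two
paths with one edge of each color, so $\sum_{\rm minor}\gamma_{uv}=2\tau$. Every
integer $\gamma$ satisfies $(\gamma-4)(\gamma-5)\ge0$, and with~\eqref{eq:tau}
this gives
\[
\sum_{\rm minor}\gamma_{uv}^2\ge18\tau-20(1620+m)=30600+34m.
\]
Hence $\tfrac14Q\ge19680+20m$.
\end{proof}

\begin{lemma}\label{lem:upper}
$Q\le77200+94m$.
\end{lemma}
\begin{proof}
For a major edge $uv$, the entry $K_{uv}$ counts the vertices joined to both
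ends by minor edges. By inclusion and exclusion,
\[
K_{uv}=58-(31-\eps(u))-(31-\eps(v))+(15-\lambda_{uv})
      =11+\eps(u)+\eps(v)-\lambda_{uv}.
\]
Let $\ell(u)$ be the sum of $L_{uv}$ over the major edges $uv$ at $u$. Since $L$
is symmetric,
\begin{equation}\label{eq:split}
Q=13\sum_u\ell(u)-2\sum_{\eps(u)=0}\ell(u)-\sum_{\rm major}\lambda_{uv}L_{uv}.
\end{equation}

Put $\zeta=Z\mathbf1$, so that $|\zeta_u|=1-\eps(u)$. Row $u$ of $L$ has sum
$(Z\zeta)_u$ and diagonal entry $27+\eps(u)$. Its entries on minor edges add up
to the sum of $Z_{vz}(Z_{uv}+Z_{uz})$ over the minor triangles $uvz$ at $u$.
This term is $-2$ if $u$ is the apex, and $0$ otherwise. Writing $\alpha(u)$ for
the number of minor triangles with apex $u$, we obtain
\[
\ell(u)=(Z\zeta)_u-27-\eps(u)+2\alpha(u).
\]
If $\eps(u)=0$, then $|(Z\zeta)_u|\le27$, so $\ell(u)\ge-54$. Moreover,
$\sum_u(Z\zeta)_u=\sum_u\zeta_u^2=60-m$, so
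\[
\sum_u\ell(u)=(60-m)-(1620+m)+2\tau=5440+4m.
\]
Finally, the edges inside $N_2(u)\cap N_3(v)$ avoid two colors, so
$\gamma_{uv}\le5$, and $L_{uv}\ge-\gamma_{uv}-\gamma_{vu}\ge-10$.
Now~\eqref{eq:lambda} and~\eqref{eq:split} give
\[
Q\le13(5440+4m)+108(60-m)+150m=77200+94m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $14m\ge1520$. This is
impossible, since $m\le60$.
\end{proof}

\section{The remaining computations}\label{sec:verification}
Theorem~\ref{thm:main} still depends on the formulas behind
Theorem~\ref{thm:input}. All of them have one form: the clauses for a good
coloring, plus unit clauses. The tables, cardinality constraints and auxiliary
variables of~\cite[Section~5]{Tatarevic} are no longer used.

A pigeonhole argument also removes many of the remaining formulas. It is not
needed for the proofs above, and it relies on the description of the case lists
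in~\cite[Section~3.2]{Tatarevic}. Of the formulas, 231,168 treat a root $r$ with
$(d_0,\dots,d_3)=(14,15,15,15)$ that receives at least 45 tickets. Each critical
neighborhood of $r$ has type U (untwisted) or T (twisted), and the colors are
named so that the types read UUU, UUT, UTT or TTT. One sender $p\in N_3(r)$ is
marked. For each automorphism orbit of $p$, the four type patterns need 679,
679, 6,576 and 18,204 formulas.

Divide $N_3(r)$ into three classes of five by the color of the edge to the
missing vertex. Automorphisms preserve the classes, and
by~\cite[Lemma~2.2(c)]{Tatarevic} all classes contain equally many orbits: one
for U and three for T. The symmetry reductions of the case lists fix color 0, so
they preserve membership of $p$ in the class of that color. At most 14 vertices
other than $r$ send it no ticket.
\begin{itemize}
\item For UUU and TTT, some critical neighborhood has at most four nonsenders.
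We name it $N_3(r)$ and choose $p$ in the class of color 0. This leaves one
orbit for UUU and three for TTT.
\item For UTT, one neighborhood of type T has at most seven nonsenders. We name
it $N_3(r)$ and choose $p$ outside the class of color 0. This leaves six orbits.
\item For UUT, we keep all nine orbits.
\end{itemize}
So $679+9\cdot679+6\cdot6{,}576+3\cdot18{,}204=100{,}858$ formulas suffice for
this root. With the 64,906 formulas for the other roots, the total falls from
296,081 to 165,764.

\section{Data and AI assistance}
This paper was written by an AI model. No program was run for it. The
computations of~\cite{Tatarevic} were not repeated, and the new arguments have
not been formalized.

\end{document}
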